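\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newtheorem{icorollary}[itheorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dimF}{\dim_{\mathrm{F}}}
\newcommand{\dimH}{\dim_{\mathrm{H}}}
\newcommand{\fs}[1]{\dim_{\mathrm{F}}^{#1}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\supp}{supp}

\title{Attainable Fourier spectra of sets and measures}
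\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the functions which occur as the Fourier spectrum of a subset of $\R^d$. They are exactly the increasing $d$-Lipschitz functions $f\colon[0,1]\to[0,d]$ for which $f(\theta)/\theta$ is decreasing, and each is attained by a compact set. We also classify the finite-valued Fourier spectra of measures, with or without compact support.

The main step shows that the upper bound of Carnovale, Fraser and de Orellana is sharp for sets with any given Fourier and Hausdorff dimensions. For $2<p<\infty$ and $0<\sigma<d(1/2-1/p)$, we construct a compact set which supports a measure $\mu$ with $|\xi|^\sigma\widehat\mu\in L^p$, but no measure with uniform Fourier decay of order greater than $\sigma$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The Fourier and Hausdorff dimensions of a set can both be read from the Fourier transforms of the measures that it supports. The first records uniform decay, and the second records decay in mean square. The \emph{Fourier spectrum}, introduced by Fraser \cite{Fra}, records the exponents in between.

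By a \emph{measure} we always mean a non-zero finite positive Borel measure. For a measure $\mu$ on $\R^d$, $0\leq\theta\leq1$ and $s>0$, write $\jp{\xi}=1+|\xi|$ and
\begin{equation*}
N_{\theta,s}(\mu)=\bigl\lVert\jp{\xi}^{(s-d\theta)/2}\,\widehat\mu(\xi)\bigr\rVert_{L^{2/\theta}(\R^d)}.
\end{equation*}
The Fourier spectra of $\mu$ and of a non-empty set $E\subset\R^d$ are
\begin{align*}
\fs\theta\mu&=\sup\{s>0:N_{\theta,s}(\mu)<\infty\},\\
\fs\theta E&=\sup\bigl\{\min\{\fs\theta\mu,d\}:\supp\mu\subset E\bigr\},
\end{align*}
where $\sup\varnothing=0$. (The weight in \cite{Fra} is $|\xi|$ instead of $\jp\xi$, which gives the same values.) At $\theta=0$ one obtains the Fourier dimension $\dimF E$. At $\theta=1$ one obtains $\dimH E$, provided that $E$ is Borel.

The intermediate values give information which is not available from the endpoints. They have been applied to sumsets \cite{Fra}, Fourier restriction \cite{CFO2}, distance sets \cite{FP} and orthogonal projections (see the survey \cite{FraSurvey}). Since the hypotheses of such results concern the shape of the spectrum, one would like to know which shapes exist.

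For spectra defined by coverings and packings, this question has been answered. Intermediate dimensions were classified in \cite{BR}, Assouad spectra in \cite{Rut}, two-scale branching functions in \cite{OR}, and packing spectra in \cite{Liu}. For the Fourier spectrum, Salem \cite{Sal} constructed sets with constant spectrum, and K\"orner \cite{Kor} proved on the line that $\dimF E\leq\dimH E$ is the only relation between the endpoints. There are also general inequalities, which we recall below, and many explicit examples \cite{Fra,CFO}. To our knowledge, the classification has remained open in every dimension. We give it here, first for sets and then for measures.

\subsection{Fourier spectra of sets}
Monotonicity is always meant in the non-strict sense. The relevant class of functions is the following.

\begin{definition}\label{d:S}
For $d\in\N$, let $\mathcal{S}_d$ be the set of functions $f\colon[0,1]\to[0,d]$ such that:
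\begin{enumerate}
\item $f$ is increasing,
\item $f$ is $d$-Lipschitz, and
\item $\theta\mapsto f(\theta)/\theta$ is decreasing on $(0,1]$.
\end{enumerate}
\end{definition}

Fraser \cite[Theorem~1.1]{Fra} proved that the spectrum of a measure is increasing and concave. He also bounded its rate of growth, and asked whether his bound was optimal \cite[Question~1.4]{Fra}. Carnovale, Fraser and de Orellana \cite[Proposition~4.2]{CFO} improved it to
\begin{equation}\label{e:CFO}
\fs\theta\mu\leq\dimF\mu+d\theta\qquad\text{for compactly supported }\mu.
\end{equation}
It follows quickly that the spectrum of any set belongs to $\mathcal{S}_d$. Our main result is that there are no other restrictions.

\begin{itheorem}\label{it:sets}
Let $d\in\N$. The Fourier spectrum of every non-empty subset of $\R^d$ belongs to $\mathcal{S}_d$. Conversely, for every $f\in\mathcal{S}_d$ there is a compact set $E\subset\R^d$ such that
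\begin{equation*}
\fs\theta E=f(\theta)\qquad\text{for all }0\leq\theta\leq1.
\end{equation*}
\end{itheorem}

For example, the strictly convex function $d(1+\theta^2)/2$ is the Fourier spectrum of a compact set. We also obtain the optimal bounds in terms of the endpoints.

\begin{icorollary}\label{ic:range}
Let $0\leq a\leq s\leq d$. As $E$ ranges over the compact subsets of $\R^d$ with $\dimF E=a$ and $\dimH E=s$, the values of $\fs\theta E$ fill exactly the interval
\begin{equation*}
\bigl[\max\{a,s\theta\},\ \min\{s,a+d\theta\}\bigr].
\end{equation*}
Each endpoint is attained by a single set for all $\theta$ simultaneously.
\end{icorollary}
\begin{proof}
If $f\in\mathcal{S}_d$ has $f(0)=a$ and $f(1)=s$, then $f(\theta)$ lies in the interval by Definition~\ref{d:S}. As functions of $\theta$, both endpoints belong to $\mathcal{S}_d$ and take the values $a$ at $0$ and $s$ at $1$. The same holds for their convex combinations, so Theorem~\ref{it:sets} applies.
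\end{proof}

\subsection{Minimal spectra}
Among the functions $f\in\mathcal{S}_d$ with $f(\theta)\geq s$, there is a smallest one.

\begin{definition}\label{d:min}
For $0<\theta\leq1$ and $0<s<d$, define for $0\leq\lambda\leq1$
\begin{equation*}
f_{\theta,s}(\lambda)=
\begin{cases}
\min\{s,\ s\lambda/\theta\}&:s\leq d\theta,\\
\min\{s,\ s-d\theta+d\lambda\}&:s\geq d\theta.
\end{cases}
\end{equation*}
\end{definition}

As in \cite{Rut,OR}, we write a general function as a supremum of minimal ones, attain each of these, and take a well-separated union. The work lies in the following statement.

\begin{itheorem}\label{it:min}
Let $0<\theta\leq1$ and $0<s<d$ with $s\neq d\theta$. Then there is a compact set $E\subset\R^d$ with Fourier spectrum $f_{\theta,s}$ which supports a measure $\mu$ with $N_{\theta,s}(\mu)<\infty$.
\end{itheorem}

The case $s<d\theta$ needs only lattices and random points. In the case $s>d\theta$, put $p=2/\theta$ and $\sigma=(s-d\theta)/2>0$. A compactly supported measure with $\jp\xi^\sigma\widehat\mu\in L^p$ automatically satisfies $\widehat\mu(\xi)=O(|\xi|^{-\sigma})$, but it can come close to this bound only on a very sparse set of frequencies. One might expect to remove these frequencies by changing the measure. Theorem~\ref{it:min} provides a set on which \emph{no} measure has a better exponent of decay. The proof of this case occupies Section~\ref{s:labels}.

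\subsection{Fourier spectra of measures}
The problem for measures is much easier, since only one Fourier transform has to be controlled.

\begin{itheorem}\label{it:meas}
Let $d\in\N$ and $f\colon[0,1]\to[0,\infty)$. Then $f$ is the Fourier spectrum of a measure on $\R^d$ if and only if it is increasing and concave. The measure can be chosen to have compact support if and only if $f$ is also $d$-Lipschitz.
\end{itheorem}

In particular, equality can hold in \eqref{e:CFO} for all $\theta$, whatever the value of $\dimF\mu$. For $\dimF\mu=0$ this is \cite[Corollary~3.3]{Fra}, and sharpness for measures of positive Fourier dimension is discussed in \cite[\S4.2]{CFO}. Theorems~\ref{it:sets} and~\ref{it:min} are proved in \S\ref{ss:sets}, and Theorem~\ref{it:meas} in \S\ref{ss:meas}.

\subsection{Further thoughts: the modified spectrum}
In the \emph{modified Fourier dimension} of Ekstr\"om, Persson and Schmeling \cite{EPS}, the condition $\supp\mu\subset E$ is weakened to $\mu(E)>0$. A corresponding modified spectrum is suggested in \cite{Fra}. Theorem~\ref{it:sets} is false for this variant.

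To see why, let $\nu$ be a measure on the torus with $\sum_k\jp{k}^{\sigma p}|\widehat\nu(k)|^p<\infty$, where $\sigma>0$, and let $p'=p/(p-1)$. The coefficients satisfying $|\widehat\nu(k)|>\jp{k}^{-\sigma p'}$ obey $|\widehat\nu(k)|\leq\jp{k}^{\sigma p}|\widehat\nu(k)|^p$, so they define a real continuous function $h$. The measure $\nu+(\norm{h}_\infty-h)\,dx$ dominates $\nu$ and has Fourier decay of order $\sigma p'$. Localizing as in \S\ref{ss:known} and \S\ref{ss:torus}, one finds that a modified spectrum $f$ satisfies
\begin{equation*}
f(0)\geq\frac{2}{2-\theta}\bigl(f(\theta)-d\theta\bigr).
\end{equation*}
This excludes $f_{\theta,s}$ when $s>d\theta$. We do not know which functions occur as modified spectra.

\section{Reduction to a single scale}

\subsection{Notation}
We write $e(t)=\exp(2\pi it)$ and $\T^d=\R^d/\Z^d$. Logarithms are to base $2$, and $|\cdot|$ denotes the maximum norm on $\R^d$ and the induced distance on a torus. The notation $A\lesssim B$ means that $A\leq CB$, where $C$ may depend on $d$, on the exponents and on fixed auxiliary functions, but not on the scales.

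For a function or measure $f$ on $\T^d$, let
\begin{equation*}
\norm{f}_{p,\sigma}=\bigl\lVert\jp{k}^\sigma\widehat f(k)\bigr\rVert_{\ell^p(\Z^d)}\qquad\text{and}\qquad\norm{f}_A=\norm{f}_{1,0}.
\end{equation*}
The norm $\norm\cdot_A$ is submultiplicative and is unchanged by the substitution $x\mapsto Kx$ for $K\in\N$. We often use Peetre's inequality
\begin{equation}\label{e:peetre}
\jp{\xi+\eta}^\sigma\leq\jp{\xi}^\sigma\jp{\eta}^{|\sigma|}.
\end{equation}

Fix a smooth even probability density $\phi$ supported in $[-1,1]^d$, and set $\phi_K(x)=K^d\phi(Kx)$. On the torus, $\phi_K$ denotes the periodization.

We record two standard estimates. If $\Phi$ is bounded and rapidly decreasing, $u>0$ and $Y\geq1$, then summation over dyadic shells gives
\begin{equation}\label{e:shell}
\sum_{j\in\Z^d\setminus\{0\}}|j|^{u-d}|\Phi(j/Y)|\lesssim Y^u.
\end{equation}
If $X_1,\ldots,X_n$ are independent centred complex random variables with $|X_j|\leq B$, then Hoeffding's inequality gives, for $1\leq p<\infty$,
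\begin{equation}\label{e:moment}
\bigl(\E|X_1+\cdots+X_n|^p\bigr)^{1/p}\lesssim B\sqrt n.
\end{equation}

\subsection{Necessary conditions}\label{ss:known}
Let $\Phi\geq0$ be smooth and compactly supported, with $\Phi\mu\neq0$. Since $\widehat{\Phi\mu}=\widehat\Phi*\widehat\mu$, Young's inequality and \eqref{e:peetre} show that
\begin{equation}\label{e:cutoff}
\fs\theta(\Phi\mu)\geq\fs\theta\mu.
\end{equation}
This localization is taken from \cite{EPS} and the proof of \cite[Theorem~1.5]{Fra}. It gives the first half of Theorem~\ref{it:sets}.

\begin{lemma}\label{l:nec}
The spectrum of a compactly supported measure on $\R^d$ is either identically infinite or $d$-Lipschitz. The spectrum of a non-empty subset of $\R^d$ belongs to $\mathcal{S}_d$.
\end{lemma}
\begin{proof}
Let $f$ be the spectrum of a compactly supported measure, and recall that $f$ is increasing and concave. If $f(0)=\infty$, then $f$ is identically infinite. Otherwise, \eqref{e:CFO} and concavity imply that $f$ is $d$-Lipschitz, while concavity and $f(0)\geq0$ imply that $f(\theta)/\theta$ is decreasing. In both cases $\min\{f,d\}\in\mathcal{S}_d$.

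By \eqref{e:cutoff}, the spectrum of a set is a pointwise supremum of such functions. Each condition in Definition~\ref{d:S} passes to suprema.
\end{proof}

Next we verify the minimality of the functions from Definition~\ref{d:min}.

\begin{lemma}\label{l:min}
Let $0<\theta\leq1$ and $0<s<d$. If $f\in\mathcal{S}_d$ and $f(\theta)\geq s$, then $f\geq f_{\theta,s}$.
\end{lemma}
\begin{proof}
For $\lambda\geq\theta$, monotonicity gives $f(\lambda)\geq s$. For $\lambda\leq\theta$, the other two conditions give $f(\lambda)\geq s-d(\theta-\lambda)$ and $f(\lambda)\geq s\lambda/\theta$.
\end{proof}

\subsection{Passing to the torus}\label{ss:torus}
For $0\leq\theta\leq1$ and $s>0$, the periodic version of $N_{\theta,s}$ and its dual norm are
\begin{equation*}
\norm{f}_{(\theta,s)}=\norm{f}_{2/\theta,\,(s-d\theta)/2}\qquad\text{and}\qquad\norm{f}^*_{(\theta,s)}=\norm{f}_{2/(2-\theta),\,(d\theta-s)/2}.
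\end{equation*}
The next lemma is a variant of \cite[Theorem~3.1]{CFO}. We include the short proof.

\begin{lemma}\label{l:torus}
Let $Z\subset\T^d$ be compact, and let $E$ be the set of points of $[-1,1]^d$ which project into $Z$. Then $E$ supports a measure $\mu$ with $N_{\theta,s}(\mu)<\infty$ if and only if $Z$ supports a measure $\nu$ with $\norm{\nu}_{(\theta,s)}<\infty$.
\end{lemma}
\begin{proof}
Given $\mu$, let $\nu$ be its projection to $\T^d$, and choose $\Phi\in C_c^\infty(\R^d)$ equal to $1$ on $[-1,1]^d$. Given $\nu$, let $\mu$ be its periodic lift multiplied by a smooth $\Phi\geq0$ which is supported in $[-1,1]^d$ and positive on $[-1/2,1/2]^d$. In the respective cases,
\begin{equation*}
\widehat\nu(k)=\int\widehat\Phi(k-\xi)\widehat\mu(\xi)\,d\xi\qquad\text{and}\qquad\widehat\mu(\xi)=\sum_{k\in\Z^d}\widehat\Phi(\xi-k)\widehat\nu(k).
\end{equation*}
For any $\sigma$, the kernel $|\widehat\Phi(\xi-k)|\jp{\xi-k}^{|\sigma|}$ has uniformly bounded sums in $k$ and integrals in $\xi$. Both implications follow from \eqref{e:peetre} and Schur's test.
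\end{proof}

\subsection{Separation and infinite products}
Our sets must support one good measure and no measure which is too good. The following definition expresses both requirements at a single scale.

\begin{definition}\label{d:sep}
Let $\theta\in(0,1]$, $\lambda\in[0,1]$ and $s,t>0$. We say that $(\theta,s)$ is \emph{separated from} $(\lambda,t)$ if for every $\varepsilon>0$ there are smooth real functions $F$ and $P$ on $\T^d$ such that:
\begin{enumerate}
\item $F\geq0$ and $\norm{F-1}_{(\theta,s)}<\varepsilon$, and
\item $P=1$ on $\supp F$ and $\norm{P}^*_{(\lambda,t)}<\varepsilon$.
\end{enumerate}
\end{definition}

This property is preserved when $t$ is increased. To combine scales we multiply densities, a method used for instance by Kaufman \cite{Kau} and, for $\ell^p$ norms, by Lev and Olevskii \cite{LO}.

\begin{lemma}\label{l:product}
Suppose that $(\theta,s)$ is separated from every pair in a non-empty countable set $\mathcal{P}$. Then there is a compact set $E\subset\R^d$ which supports a measure $\mu$ with $N_{\theta,s}(\mu)<\infty$, and which satisfies $\fs\lambda E\leq t$ for all $(\lambda,t)\in\mathcal{P}$.
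\end{lemma}
\begin{proof}
Write $p=2/\theta$ and $\sigma=(s-d\theta)/2$. Let $(\lambda_n,t_n)_{n\geq1}$ list each element of $\mathcal{P}$ infinitely often. By \eqref{e:peetre} and Young's inequality,
\begin{equation*}
\norm{G(F-1)}_{p,\sigma}\leq\norm{G}_{1,|\sigma|}\norm{F-1}_{p,\sigma}
\end{equation*}
for smooth $F$ and $G$. We can therefore choose $F_n$ and $P_n$ successively from Definition~\ref{d:sep} so that, with $G_0=1$ and $G_n=F_1\cdots F_n$,
\begin{equation*}
\norm{G_n-G_{n-1}}_{p,\sigma}\leq2^{-n-1}\qquad\text{and}\qquad\norm{P_n}^*_{(\lambda_n,t_n)}\leq1/n.
\end{equation*}
The functions $G_n$ are non-negative, their integrals lie in $[1/2,3/2]$, and their Fourier coefficients converge. Hence they converge weakly to a measure whose $(\theta,s)$-norm is at most $3/2$. Its support $Z$ is contained in $\supp F_n$ for every $n$.

If $\nu$ is any measure on $Z$, then by H\"older's inequality
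\begin{equation*}
\nu(Z)=\int P_n\,d\nu\leq\frac1n\norm{\nu}_{(\lambda_n,t_n)}\qquad\text{for all }n.
\end{equation*}
Thus $\norm{\nu}_{(\lambda,t)}=\infty$ for all $(\lambda,t)\in\mathcal{P}$. We conclude by Lemma~\ref{l:torus}.
\end{proof}

\subsection{Random points and lattices}
We need three instances of separation, one for each condition in Definition~\ref{d:S}. Two of them are elementary.

Let $x_1,\ldots,x_n$ be independent uniform points of $\T^d$, and set
\begin{equation}\label{e:random}
F(x)=\frac1n\sum_{j=1}^n\phi_K(x-x_j).
\end{equation}
Then $\widehat F(0)=1$, and for $k\neq0$ the coefficient $\widehat F(k)$ is $\widehat\phi(k/K)$ times an average of $n$ independent centred variables of modulus $1$. By \eqref{e:moment}, \eqref{e:shell} and Jensen's inequality, if $2\leq p<\infty$ and $\sigma+d/p>0$, then
\begin{equation}\label{e:random-norm}
\E\norm{F-1}_{p,\sigma}\lesssim K^{\sigma+d/p}n^{-1/2}.
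\end{equation}

\begin{lemma}\label{l:sep-random}
If $0<\theta\leq1$, $0<s<d$ and $t>s$, then $(\theta,s)$ is separated from $(1,t)$.
\end{lemma}
\begin{proof}
We may assume that $t\leq d$. Fix $s<\alpha<t$ and let $n=\lceil K^\alpha\rceil$. By \eqref{e:random-norm}, there is a choice of points for which $\norm{F-1}_{(\theta,s)}\lesssim K^{(s-\alpha)/2}$.

Let $\Omega$ be the closed $2/K$-neighbourhood of these points, and let $P=\mathbf{1}_\Omega*\phi_K$. Then $P=1$ on $\supp F$. Since $\jp{k}^{d-t}|\widehat\phi(k/K)|^2\lesssim K^{d-t}$, Parseval's identity gives
\begin{equation*}
\bigl(\norm{P}^*_{(1,t)}\bigr)^2\lesssim K^{d-t}\cdot nK^{-d}\lesssim K^{\alpha-t}.
\end{equation*}
Both bounds tend to $0$ as $K\to\infty$.
\end{proof}

\begin{lemma}\label{l:sep-lattice}
If $\theta,\lambda\in(0,1]$, $0<s<d\theta$ and $t>s\lambda/\theta$, then $(\theta,s)$ is separated from $(\lambda,t)$.
\end{lemma}
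\begin{proof}
We may assume that $t\leq d\lambda$. Fix $s/\theta<b<t/\lambda$. For a large integer $Q$ let $R=Q^{d/b}$, so that $R/Q\to\infty$. Let $\Phi$ be smooth, real, supported in $[-2,2]^d$ and equal to $1$ on $[-1,1]^d$. Define
\begin{equation*}
F(x)=Q^{-d}\sum_{j\in\Z^d}R^d\phi\bigl(R(x-j/Q)\bigr)\qquad\text{and}\qquad P(x)=\sum_{j\in\Z^d}\Phi\bigl(R(x-j/Q)\bigr).
\end{equation*}
For large $Q$, we have $P=1$ on $\supp F$. The Fourier coefficients of both functions vanish outside $Q\Z^d$, and
\begin{equation*}
\widehat F(Qj)=\widehat\phi(Qj/R),\qquad\widehat P(Qj)=(Q/R)^d\,\widehat\Phi(Qj/R).
\end{equation*}
By \eqref{e:shell},
\begin{equation*}
\norm{F-1}_{(\theta,s)}^{2/\theta}\lesssim Q^{s/\theta-d}(R/Q)^{s/\theta}=R^{s/\theta-b}.
\end{equation*}
Since $d\lambda-t\geq0$ and $\jp{k}\leq R\jp{k/R}$, we also have
\begin{equation*}
\norm{P}^*_{(\lambda,t)}\lesssim(Q/R)^d\,R^{(d\lambda-t)/2}\,(R/Q)^{d(1-\lambda/2)}=R^{(b\lambda-t)/2}.
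\end{equation*}
Both bounds tend to $0$ as $Q\to\infty$.
\end{proof}

\section{Hidden labels and uniform decay}\label{s:labels}
This section is devoted to the third instance of separation.

\begin{proposition}\label{p:main}
Let $2<p<\infty$, let $\gamma=d(1/2-1/p)$, and let $0<\sigma<\tau<\gamma$. For every $\varepsilon>0$, there are smooth real functions $F\geq0$ and $P$ on $\T^d$ such that $P=1$ on $\supp F$,
\begin{equation*}
\norm{F-1}_{p,\sigma}<\varepsilon\qquad\text{and}\qquad\norm{P}_{1,-\tau}<\varepsilon.
\end{equation*}
\end{proposition}

We fix these parameters for the whole section, together with a number $\beta$ satisfying
\begin{equation*}
0<\sigma<\beta<\tau<\gamma.
\end{equation*}

Here is an outline of the argument. We look for a density at scale $1/K$ which splits into disjointly supported parts $F_0$ and $F_1$ with two properties. The Fourier coefficients of $F_0-F_1$ should have $\ell^p$ norm at most about $K^{-\beta}$, and the two supports should be distinguished by a function whose $A$-norm is not much more than $K^\beta$. We then multiply the two parts by complementary oscillations of frequency at most $K$. The first property makes this a small perturbation, and the second provides the function $P$.

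A random splitting has the first property, but the $A$-norm is too large by a power of $K$. We reduce the excess by appending finer scales on which the gain and the cost match. On these scales the label is a parity of integers with binomial weights. Such a parity is orthogonal to polynomials of low degree, but is given exactly by a polynomial of the next degree. This fact is familiar from the relation between secret sharing and polynomial approximation; see \cite{BIVW}. The new densities are far from constant, and we hide this by letting the old label choose among a family of them with constant sum. For that reason we must allow many labels.

\subsection{Block norms}
We first define a norm which behaves well when scales are concatenated.

\begin{definition}
Let $K\in\N$. A \emph{$K$-block with corner $a\in\Z^d$} is a trigonometric polynomial $b$ with frequencies in $a+\{0,\ldots,K-1\}^d$. Its \emph{cost} is $\jp{a/K}^\sigma\norm{\widehat b}_{\ell^p}$. For smooth $f$ on $\T^d$, let $[f]_K$ be the infimum of the total cost over all representations of $f$ as a countable sum of $K$-blocks.
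\end{definition}

A sum of finite total cost converges absolutely in $\norm\cdot_A$. Clearly $[\,\cdot\,]_K$ is homogeneous and subadditive, and tiling $\Z^d$ by cubes gives
\begin{equation}\label{e:tiling}
[f]_K\leq\sum_{j\in\Z^d}\jp{j}^\sigma\norm{\widehat f}_{\ell^p(Kj+\{0,\ldots,K-1\}^d)}.
\end{equation}

\begin{lemma}\label{l:block}
Let $f,g$ be smooth on $\T^d$, let $H$ be smooth on $\T$, and let $K,L\in\N$. Then:
\begin{enumerate}
\item\label{i:weight} $\norm{f}_{p,\sigma}\leq K^\sigma[f]_K$,
\item\label{i:mult} $[f(x)g(Kx)]_{KL}\leq[f]_K[g]_L$, and
\item\label{i:mod} $[f(x)H(w\cdot x)]_K\leq\norm{H}_{1,\sigma}[f]_K$ for all $w\in\Z^d$ with $|w|\leq K$.
\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to consider single blocks. Let $b$ be a $K$-block with corner $a$. Each of its frequencies satisfies $\jp{k}\leq K\jp{a/K}$, which gives \ref{i:weight}.

If $b'$ is an $L$-block with corner $a'$, then $b(x)b'(Kx)$ is a $KL$-block with corner $a+Ka'$. Each frequency of the product arises in only one way, so the $\ell^p$ norms multiply. Since $\jp{(a+Ka')/(KL)}\leq\jp{a/K}\jp{a'/L}$, we obtain \ref{i:mult}.

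Finally, multiplication by $e(jw\cdot x)$ moves the corner by $jw$, and so multiplies the cost by at most $\jp{j}^\sigma$. Expanding $H$ in its Fourier series gives \ref{i:mod}.
\end{proof}

\subsection{Labelled densities}
We now describe the objects which will be improved by iteration.

\begin{definition}
Let $\Gamma$ be a finite set. A \emph{$\Gamma$-labelled density} is a family $(F_g,U_g)_{g\in\Gamma}$ of smooth real functions on $\T^d$ such that $F_g\geq0$ and
\begin{equation*}
U_g=\delta_{g,g'}\quad\text{on }\supp F_{g'}\qquad\text{for all }g,g'\in\Gamma.
\end{equation*}
Its \emph{total} is $F=\sum_gF_g$. Some or all of the $F_g$ may vanish identically.
\end{definition}

Our constructions depend on a large real parameter $T$. For $0<\kappa<1$, a \emph{$(T,\kappa)$-alphabet} is a group $\Gamma=(\Z/2\Z)^m$ with $1\leq m\leq T^{1-\kappa}$. All asymptotic notation in this section refers to $T\to\infty$. It may depend on $\kappa$, but it is uniform in the alphabet and in all labels and indices.

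\begin{definition}\label{d:adm}
A number $\omega\geq0$ is an \emph{admissible excess} if the following holds. For every $0<\kappa<1$, all large $T$, and every $(T,\kappa)$-alphabet $\Gamma$, there are an integer $K=2^{T+o(T)}$ and a $\Gamma$-labelled density $(F_g,U_g)$ with total $F$ such that:
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item\label{A1} $\norm{F-1}_{p,\sigma}=o(1)$,
\item\label{A2} $[F_g-F_{g'}]_K\leq2^{-\beta T+o(T)}$ for all $g,g'\in\Gamma$, and
\item\label{A3} $\norm{U_g}_A\leq2^{(\beta+\omega)T+o(T)}$ for all $g\in\Gamma$.
\end{enumerate}
\end{definition}

Our goal is to find arbitrarily small admissible excesses. Random labels provide a starting point.

\begin{lemma}\label{l:start}
The number $d/2$ is an admissible excess.
\end{lemma}
\begin{proof}
Since $\beta<\gamma$, we may fix $\alpha$ with $2\beta+2d/p<\alpha<d$. Also fix an integer $c$ with $c\alpha<(c-1)d$. Let $K=\lceil2^T\rceil$ and $n=\lceil K^\alpha\rceil$, and define $F$ by \eqref{e:random}.

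Join two of the points $x_j$ if their distance is at most $3/K$, and call the resulting connected components \emph{clusters}. A cluster with at least $c$ points contains $c$ points which are all within distance $3c/K$ of one of them. The probability that this occurs is at most
\begin{equation*}
n^c(6c/K)^{d(c-1)}=o(1).
\end{equation*}
By \eqref{e:random-norm} and Markov's inequality, we may therefore fix the points so that all clusters have fewer than $c$ points and $\norm{F-1}_{p,\sigma}\lesssim K^{\sigma+d/p-\alpha/2}$. This gives \ref{A1}.

Assign independent uniform labels from $\Gamma$ to the clusters. Let $F_g$ consist of those terms of \eqref{e:random} for which the cluster of $x_j$ has label $g$. The $k$th Fourier coefficient of $F_g-F/\#\Gamma$ is $\widehat\phi(k/K)$ times a sum of at most $n$ independent centred variables, each bounded by $c/n$. By \eqref{e:moment}, \eqref{e:tiling}, Jensen's inequality and the rapid decay of $\widehat\phi$,
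\begin{equation*}
\E\sum_{g\in\Gamma}[F_g-F/\#\Gamma]_K\lesssim\#\Gamma\cdot K^{d/p}n^{-1/2}\leq2^{-\beta T+o(T)}.
\end{equation*}
Thus \ref{A2} holds for some choice of labels.

The supports of the $F_g$ are at mutual distances greater than $1/K$. Let $\Omega_g$ be the $1/(2K)$-neighbourhood of $\supp F_g$, and set $U_g=\mathbf{1}_{\Omega_g}*\phi_{4K}$. Then $U_g=\delta_{g,g'}$ on $\supp F_{g'}$. By Cauchy--Schwarz and Parseval,
\begin{equation*}
\norm{U_g}_A\leq\norm{\mathbf{1}_{\Omega_g}}_{L^2}\norm{\phi_{4K}}_{L^2}\lesssim K^{d/2},
\end{equation*}
which gives \ref{A3}.
\end{proof}

\subsection{A labelled partition of unity}
Next we construct the densities to be used on the finer scales. They have no excess, but in place of \ref{A1} we only require a small family of them to sum to $1$.

\begin{proposition}\label{p:partition}
Let $0<\kappa<1$. For all large $T$ and every $(T,\kappa)$-alphabet $\Gamma$, there are an integer $L=2^{T+o(T)}$, a finite set $V$ with $\log\#V=O(T^{1-\kappa/4})$, and for each $v\in V$ a $\Gamma$-labelled density $(H_{v,g},W_{v,g})_{g\in\Gamma}$, such that:
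\begin{enumerate}[label=\textup{(B\arabic*)}]
\item\label{B1} $\sum_{v\in V}\sum_{g\in\Gamma}H_{v,g}=1$,
\item\label{B2} $[H_{v,g}]_L\leq2^{o(T)}$,
\item\label{B3} $[H_{v,g}-H_{v,g'}]_L\leq2^{-\beta T+o(T)}$, and
\item\label{B4} $\norm{W_{v,g}}_A\leq2^{\beta T+o(T)}$.
\end{enumerate}
\end{proposition}

We first prove a version on a finite group. Put $\delta=\kappa/4$ and
\begin{equation*}
D=\lceil T^{1-\delta}\rceil,\quad\ell=\lceil2^{T^\delta}\rceil,\quad M=\lceil2^{T^{2\delta}}\rceil,\quad r=\lceil T^{1-3\delta}\rceil,\quad q=\lceil2\beta T^\delta\rceil.
\end{equation*}
With $\Gamma=(\Z/2\Z)^m$, these choices ensure that
\begin{equation}\label{e:params}
\begin{gathered}
D\log\ell=T+o(T),\qquad\tfrac12qr\log M=\beta T+o(T),\qquad m=o(r),\\
D+qr\log(D\ell)+r\log(DM+q+1)=O(T^{1-\delta}).
\end{gathered}
\end{equation}

Let $Y=(\Z/\ell\Z)^d$ and $G=Y^D$. On these groups, Fourier coefficients are taken with respect to the uniform probability measure, and $\norm{a}_A=\norm{\widehat a}_{\ell^1}$ is again submultiplicative. Since $p>2$, Parseval's identity shows that
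\begin{equation}\label{e:trivial}
\norm{\widehat a}_{\ell^p}\leq\max|a|.
\end{equation}

We need an integer-valued map $z$ on $G$ whose exponentials have small Fourier coefficients. Composing functions with such a map, and estimating the result by Fourier inversion, is a device from Malliavin's work on spectral synthesis \cite{Mal}.

\begin{lemma}\label{l:z}
There is a map $z=(z_1,\ldots,z_r)\colon G\to\{0,\ldots,DM\}^r$ such that $\norm{z_j}_A\leq D\ell^dM$ for all $j$ and
\begin{equation}\label{e:z}
\int_{\{\xi\in\T^r:\,|\xi|\geq\ell^d/M\}}\bigl\lVert\widehat{e(\xi\cdot z)}\bigr\rVert_{\ell^p}\,d\xi\leq2^{-\gamma T+o(T)}.
\end{equation}
\end{lemma}
\begin{proof}
For $1\leq i\leq D$ and $y\in Y$, let $\zeta_i(y)$ be independent uniform elements of $\{0,\ldots,M-1\}^r$. Define
\begin{equation*}
z(y_1,\ldots,y_D)=\zeta_1(y_1)+\cdots+\zeta_D(y_D).
\end{equation*}
A function of a single variable $y_i$ has at most $\ell^d$ non-zero Fourier coefficients. This gives the bound on $\norm{z_j}_A$ for every outcome.

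Suppose $|\xi|\geq\ell^d/M$. Summing a geometric series in a coordinate where $|\xi|$ is attained,
\begin{equation*}
\bigl|\E\,e(\xi\cdot\zeta_i(y))\bigr|\leq\frac{1}{2M|\xi|}\leq\ell^{-d}.
\end{equation*}
Hence each Fourier coefficient of $e(\xi\cdot\zeta_i)$ on $Y$ is an average of $\ell^d$ independent variables of modulus $1$, whose means have modulus at most $\ell^{-d}$. By \eqref{e:moment}, its $p$th moment is $O(\ell^{-dp/2})$. Summing over the $\ell^d$ coefficients and using Jensen's inequality,
\begin{equation*}
\E\bigl\lVert\widehat{e(\xi\cdot\zeta_i)}\bigr\rVert_{\ell^p}\leq C\ell^{d/p-d/2}=C\ell^{-\gamma},
\end{equation*}
where $C$ depends only on $p$. The function $e(\xi\cdot z)$ is the tensor product of the independent functions $e(\xi\cdot\zeta_i)$. The expectation of the integral in \eqref{e:z} is therefore at most $(C\ell^{-\gamma})^D=2^{-\gamma T+o(T)}$, and some outcome has the required properties.
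\end{proof}

We can now give the finite version of Proposition~\ref{p:partition}.

\begin{lemma}\label{l:finite}
Let $V_0=\{-q,\ldots,DM\}^r$. There are functions $a_{u,g}\colon G\to[0,1]$ and $b_{u,g}\colon G\to\R$, indexed by $u\in V_0$ and $g\in\Gamma$, such that:
\begin{enumerate}
\item\label{f:sum} $\sum_{u,g}a_{u,g}=1$,
\item\label{f:hide} $\norm{\widehat a_{u,g}-\widehat a_{u,g'}}_{\ell^p}\leq2^{-\beta T+o(T)}$,
\item\label{f:read} $b_{u,g}(y)=\delta_{g,g'}$ whenever $a_{u,g'}(y)\neq0$, and
\item\label{f:cost} $\norm{b_{u,g}}_A\leq2^{\beta T+o(T)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We start with the usual random construction of a balanced linear code. Choose $g_1,\ldots,g_r\in\Gamma$ independently and uniformly. For a character $\chi\colon\Gamma\to\{\pm1\}$, let
\begin{equation*}
J_\chi=\{j:\chi(g_j)=-1\}.
\end{equation*}
If $\chi\neq1$, Hoeffding's inequality shows that $|\#J_\chi-r/2|>\sqrt{rm}$ has probability at most $2\exp(-2m)$. Since $2^{m+1}\exp(-2m)<1$, we may fix the $g_j$ so that
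\begin{equation}\label{e:code}
\#J_\chi=r/2+o(r)\qquad\text{for all }\chi\neq1.
\end{equation}

For $t\in\Z^r$, define a weight and a label by
\begin{equation*}
B(t)=\prod_{j=1}^r2^{-q}\binom{q}{t_j}\qquad\text{and}\qquad\Lambda(t)=\sum_{j=1}^rt_jg_j\in\Gamma,
\end{equation*}
where $B$ vanishes outside $\{0,\ldots,q\}^r$. With $z$ from Lemma~\ref{l:z}, set
\begin{equation*}
a_{u,g}=B(z-u)\,\mathbf{1}_{\{\Lambda(z-u)=g\}}.
\end{equation*}
We have $\sum_tB(t)=1$, and $z(y)-t\in V_0$ whenever $B(t)\neq0$. This proves \ref{f:sum}.

For the remaining claims we use the expansion
\begin{equation}\label{e:char}
\mathbf{1}_{\{\Lambda(t)=g\}}=\frac1{\#\Gamma}\sum_\chi\chi(g)\prod_{j\in J_\chi}(-1)^{t_j}.
\end{equation}
Let $B_\chi(t)=B(t)\prod_{j\in J_\chi}(-1)^{t_j}$. By the binomial theorem, the function $\widehat B_\chi(\xi)=\sum_tB_\chi(t)e(-\xi\cdot t)$ on $\T^r$ satisfies
\begin{equation*}
|\widehat B_\chi(\xi)|=\prod_{j\in J_\chi}|\sin\pi\xi_j|^q\prod_{j\notin J_\chi}|\cos\pi\xi_j|^q\leq\min\bigl\{1,(\pi|\xi|)^{q\#J_\chi}\bigr\}.
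\end{equation*}
Moreover, as functions on $G$,
\begin{equation*}
B_\chi(z-u)=\int_{\T^r}\widehat B_\chi(\xi)\,e(-\xi\cdot u)\,e(\xi\cdot z)\,d\xi.
\end{equation*}
Apply Minkowski's inequality, using \eqref{e:trivial} where $|\xi|<\ell^d/M$ and \eqref{e:z} elsewhere. For $\chi\neq1$, it follows that the Fourier coefficients of $B_\chi(z-u)$ have $\ell^p$ norm at most
\begin{equation*}
(\pi\ell^d/M)^{q\#J_\chi}+2^{-\gamma T+o(T)}\leq2^{-\beta T+o(T)}.
\end{equation*}
Here we used \eqref{e:params}, \eqref{e:code} and $\beta<\gamma$. When $a_{u,g}-a_{u,g'}$ is expanded by \eqref{e:char}, the term $\chi=1$ cancels. This proves \ref{f:hide}.

To read the label, consider the polynomial
\begin{equation*}
\Pi(X)=\sum_{i=0}^q\frac{(-2)^i}{i!}X(X-1)\cdots(X-i+1).
\end{equation*}
By the binomial theorem, $\Pi(n)=(-1)^n$ for $n=0,\ldots,q$. Define
\begin{equation*}
b_{u,g}=\frac1{\#\Gamma}\sum_\chi\chi(g)\prod_{j\in J_\chi}\Pi(z_j-u_j).
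\end{equation*}
If $a_{u,g'}(y)\neq0$, then $z(y)-u$ lies in $\{0,\ldots,q\}^r$ and has label $g'$. So \ref{f:read} follows from \eqref{e:char}.

Finally, for large $T$ we have $\norm{z_j-u_j-i}_A\leq3D\ell^dM$ for all $0\leq i\leq q$. Hence $\norm{\Pi(z_j-u_j)}_A\leq8(3D\ell^dM)^q$, and
\begin{equation*}
\norm{b_{u,g}}_A\leq\max_\chi\bigl(8(3D\ell^dM)^q\bigr)^{\#J_\chi}\leq2^{\beta T+o(T)}
\end{equation*}
by \eqref{e:params} and \eqref{e:code}. This proves \ref{f:cost}.
\end{proof}

To move these functions to the torus, we treat $y_1,\ldots,y_D$ as smoothed digits in base $\ell$. Smoothing leaves gaps, which we cover by including shifts in the index $v$.

\begin{proof}[Proof of Proposition~\ref{p:partition}]
Fix a smooth $\psi\geq0$ supported in $[-1/3,1/3]^d$ whose translates by $\frac12\Z^d$ sum to $1$. Fix also a smooth real $\psi^*$, supported in $(-1/2,1/2)^d$ and equal to $1$ on $[-1/3,1/3]^d$. For $\epsilon\in\{0,1/2\}^d$ and $y\in Y$, define a function on $\T^d$ by
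\begin{equation*}
\psi_{\epsilon,y}(x)=\sum_{n\in\Z^d,\ n\equiv y\ (\mathrm{mod}\ \ell)}\psi(\ell x-n-\epsilon),
\end{equation*}
and define $\psi^*_{\epsilon,y}$ in the same way from $\psi^*$. Then $\sum_{\epsilon,y}\psi_{\epsilon,y}=1$, and $\psi^*_{\epsilon,y}=\delta_{y,y'}$ on $\supp\psi_{\epsilon,y'}$.

For $\boldsymbol\epsilon=(\epsilon_1,\ldots,\epsilon_D)\in\{0,1/2\}^{dD}$ and a function $a$ on $G$, let
\begin{equation*}
S_{\boldsymbol\epsilon}a(x)=\sum_{y\in G}a(y)\prod_{i=1}^D\psi_{\epsilon_i,y_i}(\ell^{i-1}x),
\end{equation*}
and define $S^*_{\boldsymbol\epsilon}$ in the same way from $\psi^*$. Set $L=\ell^D$ and $V=V_0\times\{0,1/2\}^{dD}$. These have the required sizes by \eqref{e:params}. For $v=(u,\boldsymbol\epsilon)$, put
\begin{equation*}
H_{v,g}=S_{\boldsymbol\epsilon}a_{u,g}\qquad\text{and}\qquad W_{v,g}=S^*_{\boldsymbol\epsilon}b_{u,g}.
\end{equation*}
Then $H_{v,g}\geq0$, and \ref{B1} follows from Lemma~\ref{l:finite}~\ref{f:sum}. If $x\in\supp H_{v,g'}$, there is a $y\in G$ such that $a_{u,g'}(y)\neq0$ and $\ell^{i-1}x\in\supp\psi_{\epsilon_i,y_i}$ for all $i$. Consequently $W_{v,g}(x)=b_{u,g}(y)=\delta_{g,g'}$, so each $v$ gives a labelled density.

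By Lemma~\ref{l:finite}, \eqref{e:trivial} and $D=o(T)$, the remaining claims will follow once we show that
\begin{equation}\label{e:transfer}
[S_{\boldsymbol\epsilon}a]_L\leq C^D\norm{\widehat a}_{\ell^p}\qquad\text{and}\qquad\norm{S^*_{\boldsymbol\epsilon}a}_A\leq C^D\norm{a}_A,
\end{equation}
with $C$ independent of $T$.

Index the characters of $Y$ by $k\in\{0,\ldots,\ell-1\}^d$. Computing Fourier coefficients on $\T^d$ gives
\begin{equation*}
\sum_{y\in Y}e(k\cdot y/\ell)\psi_{\epsilon,y}(x)=\sum_{n\in\Z^d}c_\epsilon(n+k/\ell)\,e\bigl((k+\ell n)\cdot x\bigr),\qquad c_\epsilon(\xi)=\widehat\psi(\xi)e(-\epsilon\cdot\xi).
\end{equation*}
Therefore $S_{\boldsymbol\epsilon}a$ is the sum, over $n_1,\ldots,n_D\in\Z^d$, of the polynomials
\begin{equation*}
\sum_{k_1,\ldots,k_D}\widehat a(k_1,\ldots,k_D)\prod_{i=1}^Dc_{\epsilon_i}(n_i+k_i/\ell)\,e\bigl(\ell^{i-1}(k_i+\ell n_i)\cdot x\bigr).
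\end{equation*}
The vectors $\sum_i\ell^{i-1}k_i$ run exactly once through $\{0,\ldots,L-1\}^d$, so this polynomial is an $L$-block with corner $\sum_i\ell^in_i$. Its cost is at most
\begin{equation*}
\norm{\widehat a}_{\ell^p}\prod_{i=1}^D\Bigl(\jp{n_i}^\sigma\sup_{n_i+[0,1]^d}|\widehat\psi|\Bigr).
\end{equation*}
Since $\widehat\psi$ decreases rapidly, summing over the $n_i$ proves the first inequality in \eqref{e:transfer}. The second follows from the same expansion for $\psi^*$, by summing the absolute values of all coefficients.
\end{proof}

\subsection{Reducing the excess}
We now concatenate a labelled density with the partition of unity.

\begin{lemma}\label{l:step}
Let $\eta>0$ satisfy $(1+\eta)\sigma<\beta$. If $\omega$ is an admissible excess, then so is $\omega/(1+\eta)$.
\end{lemma}
\begin{proof}
Let $\Gamma$ be a $(T,\kappa)$-alphabet, and write $T=T_1+T_2$ with $T_2=\eta T_1$. For large $T$, the group $\Gamma$ is a $(T_2,\kappa/2)$-alphabet. Apply Proposition~\ref{p:partition} with these parameters to obtain $L$, $V$ and $(H_{v,g},W_{v,g})$. By adding indices $v$ for which all functions vanish, we may assume that $\#V$ is a power of $2$.

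Let $N=\#V\cdot\#\Gamma$. Since $\log N=O(T^{1-\kappa/8})$, for large $T$ the set $V\times\Gamma$ can be identified with a $(T_1,\kappa/9)$-alphabet. Admissibility of $\omega$ gives an integer $K=2^{T_1+o(T)}$ and a labelled density $(F_{v,h},U_{v,h})_{(v,h)\in V\times\Gamma}$ with total $F$, satisfying \ref{A1}--\ref{A3} with $T_1$ in place of $T$. For $g\in\Gamma$, define
\begin{align*}
F'_g(x)&=\#V\sum_{v,h}F_{v,h}(x)H_{v,g+h}(Kx),\\
U'_g(x)&=\sum_{v,h}U_{v,h}(x)W_{v,g+h}(Kx).
\end{align*}
If $x\in\supp F'_{g'}$, then $x\in\supp F_{v,h}$ and $Kx\in\supp H_{v,g'+h}$ for some $(v,h)$. Hence $U'_g(x)=W_{v,g+h}(Kx)=\delta_{g,g'}$. Thus $(F'_g,U'_g)$ is a $\Gamma$-labelled density. We denote its total by $F'$, and verify Definition~\ref{d:adm} with the integer $KL=2^{T+o(T)}$.

Let $\Delta_{v,h}=F_{v,h}-F/N$. This is an average of differences $F_{v,h}-F_{v',h'}$, so
\begin{equation}\label{e:Delta}
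[\Delta_{v,h}]_K\leq2^{-\beta T_1+o(T)}.
\end{equation}
For each fixed $g$, \ref{B1} gives $\sum_{v,h}H_{v,g+h}=1$. Therefore
\begin{equation}\label{e:concat}
F'_g(x)=\frac{F(x)}{\#\Gamma}+\#V\sum_{v,h}\Delta_{v,h}(x)H_{v,g+h}(Kx).
\end{equation}
Sum this identity over $g$, and recall that $N=2^{o(T)}$. By Lemma~\ref{l:block}~\ref{i:weight} and~\ref{i:mult}, \eqref{e:Delta} and \ref{B2},
\begin{equation*}
\norm{F'-F}_{p,\sigma}\leq(KL)^\sigma2^{-\beta T_1+o(T)}=2^{((1+\eta)\sigma-\beta)T_1+o(T)}=o(1).
\end{equation*}
This proves \ref{A1}.

The first term in \eqref{e:concat} does not depend on $g$. So Lemma~\ref{l:block}~\ref{i:mult}, \eqref{e:Delta} and \ref{B3} give
\begin{equation*}
[F'_g-F'_{g'}]_{KL}\leq\#V\sum_{v,h}[\Delta_{v,h}]_K\,[H_{v,g+h}-H_{v,g'+h}]_L\leq2^{-\beta T+o(T)},
\end{equation*}
which is \ref{A2}. Finally, by \ref{B4},
\begin{equation*}
\norm{U'_g}_A\leq2^{(\beta+\omega)T_1+\beta T_2+o(T)}=2^{(\beta+\omega/(1+\eta))T+o(T)},
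\end{equation*}
which is \ref{A3} with the new excess.
\end{proof}

\subsection{From labels to large Fourier coefficients}
Only two labels are needed for the last step.

\begin{proof}[Proof of Proposition~\ref{p:main}]
By Lemma~\ref{l:start} and finitely many applications of Lemma~\ref{l:step}, there is an admissible excess $\omega<\tau-\beta$. Apply Definition~\ref{d:adm} with $\Gamma=\Z/2\Z$ to obtain $K$ and $(F_g,U_g)_{g=0,1}$.

Fix smooth functions $H_0,H_1\geq0$ on $\T$ with $H_0+H_1=2$, neither of which has full support. We may then fix smooth real functions $P_0,P_1$ on $\T$, each with integral $0$, such that $P_g=1$ on $\supp H_g$. For $w\in\{1,\ldots,K\}^d$, define
\begin{equation*}
F^w(x)=\sum_{g=0,1}F_g(x)H_g(w\cdot x)\qquad\text{and}\qquad P^w(x)=\sum_{g=0,1}U_g(x)P_g(w\cdot x).
\end{equation*}
Then $F^w\geq0$, and $P^w=1$ on $\supp F^w$. Since
\begin{equation*}
F^w(x)=F_0(x)+F_1(x)+\bigl(F_0(x)-F_1(x)\bigr)\bigl(H_0(w\cdot x)-1\bigr),
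\end{equation*}
Lemma~\ref{l:block}~\ref{i:weight} and~\ref{i:mod}, together with \ref{A1} and \ref{A2}, show that uniformly in $w$
\begin{equation*}
\norm{F^w-1}_{p,\sigma}\leq o(1)+2^{(\sigma-\beta)T+o(T)}=o(1).
\end{equation*}

It remains to choose $w$. Since $\widehat P_g(0)=0$,
\begin{equation*}
\norm{P^w}_{1,-\tau}\leq\sum_{g=0,1}\sum_{k\in\Z^d}\sum_{j\neq0}|\widehat U_g(k)|\,|\widehat P_g(j)|\,\jp{k+jw}^{-\tau}.
\end{equation*}
For fixed $k$ and $j\neq0$, the $K^d$ points $k+jw$ are distinct. Separating those of norm at most $K$ from the others, and using $\tau<d$, we see that the average of $\jp{k+jw}^{-\tau}$ over $w$ is $O(K^{-\tau})$, uniformly in $k$ and $j$. Hence, for some $w$,
\begin{equation*}
\norm{P^w}_{1,-\tau}\lesssim K^{-\tau}\bigl(\norm{U_0}_A+\norm{U_1}_A\bigr)\leq2^{(\beta+\omega-\tau)T+o(T)}=o(1).
\end{equation*}
The functions $F^w$ and $P^w$ have the required properties once $T$ is large.
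\end{proof}

\section{Attainable spectra}

\subsection{Compact sets}\label{ss:sets}
We first combine the three separation results to attain the minimal functions.

\begin{proof}[Proof of Theorem~\ref{it:min}]
Let $\mathcal{P}$ be the set of all rational pairs $(\lambda,t)$ from which $(\theta,s)$ is separated. By Lemma~\ref{l:sep-random}, it contains $(1,t)$ for every rational $t>s$. Let $E$ and $\mu$ be given by Lemma~\ref{l:product}, and let $f$ be the spectrum of $E$.

We have $f\in\mathcal{S}_d$ by Lemma~\ref{l:nec}, and $f(\theta)\geq s$. So $f\geq f_{\theta,s}$ by Lemma~\ref{l:min}. Also $f(1)\leq s$, and hence $f\leq s$ everywhere.

Suppose that $s<d\theta$. Lemma~\ref{l:sep-lattice} gives $f(\lambda)\leq s\lambda/\theta$ for rational $\lambda\in(0,1]$, and by continuity for all $\lambda$. Thus $f\leq f_{\theta,s}$.

Suppose instead that $s>d\theta$. Then $\theta<1$, and the numbers $p=2/\theta$ and $\sigma=(s-d\theta)/2$ satisfy
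\begin{equation*}
2<p<\infty\qquad\text{and}\qquad0<\sigma<d(1/2-1/p).
\end{equation*}
Since $\norm{P}^*_{(0,2\tau)}=\norm{P}_{1,-\tau}$, Proposition~\ref{p:main} shows that $(\theta,s)$ is separated from $(0,t)$ for every $t>2\sigma$. Therefore $f(0)\leq s-d\theta$. As $f$ is $d$-Lipschitz, $f(\lambda)\leq s-d\theta+d\lambda$ for all $\lambda$, and again $f\leq f_{\theta,s}$.
\end{proof}

The Fourier dimension is not countably stable \cite{EPS}. This causes no difficulty for the union below, since its pieces can be isolated by smooth cutoffs.

\begin{proof}[Proof of Theorem~\ref{it:sets}]
Necessity is Lemma~\ref{l:nec}. Conversely, let $f\in\mathcal{S}_d$. If $f=0$, take $E=\{0\}$. Otherwise, enumerate as $(\theta_n,s_n)_{n\geq1}$ the rational pairs satisfying
\begin{equation*}
0<\theta_n\leq1,\qquad0<s_n<f(\theta_n),\qquad s_n\neq d\theta_n.
\end{equation*}
By Theorem~\ref{it:min}, there is a compact set $E_n$ with spectrum $f_{\theta_n,s_n}$. Translations and dilations preserve the spectrum, so we may assume that $E_n\subset[4^{-n},2\cdot4^{-n}]^d$. Then
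\begin{equation*}
E=\{0\}\cup\bigcup_{n=1}^\infty E_n
\end{equation*}
is compact. Since $\fs{\theta_n}E\geq s_n$ for every $n$, we have $\fs\theta E\geq f(\theta)$ for rational $\theta\in(0,1]$. By continuity, this holds for all $\theta$.

For the upper bound, let $\mu$ be a measure supported in $E$. If $\mu$ is a point mass at the origin, its spectrum vanishes. Otherwise $\mu(E_n)>0$ for some $n$. Choose a smooth compactly supported $\Phi\geq0$ which equals $1$ on $E_n$ and vanishes on $E\setminus E_n$. By \eqref{e:cutoff} and Lemma~\ref{l:min},
\begin{equation*}
\min\{\fs\theta\mu,d\}\leq\min\{\fs\theta(\Phi\mu),d\}\leq f_{\theta_n,s_n}(\theta)\leq f(\theta)
\end{equation*}
for all $\theta$. Hence $E$ has spectrum $f$.
\end{proof}

\subsection{Measures}\label{ss:meas}
For measures, we use infima of affine functions in place of suprema of minimal functions. The building blocks have non-negative Fourier transforms, so there is no cancellation when they are added.

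\begin{lemma}\label{l:comb}
There are measures $\nu_{R,b}$ on $\R^d$, for $R\geq1$ and $b\geq0$, with uniformly bounded masses and non-negative Fourier transforms, such that for all $0\leq\theta\leq1$ and $s>0$,
\begin{equation}\label{e:comb}
R^{(s-b\theta)/2}\lesssim N_{\theta,s}(\nu_{R,b})\lesssim1+R^{(s-b\theta)/2}.
\end{equation}
The implicit constants do not depend on $R$ or $b$. The measures with $b\leq d$ are supported in a common compact set.
\end{lemma}
\begin{proof}
Let $\psi=\phi_A*\phi_A$ on $\R^d$, where $A$ is a constant large enough that $\widehat\psi\geq1/2$ on $[-2,2]^d$. Both $\psi$ and $\widehat\psi$ are non-negative. Put
\begin{equation*}
Q=\min\{R^{b/d},R\}\qquad\text{and}\qquad\rho=QR^{-b/d},
\end{equation*}
so that $\rho\leq1\leq Q\leq R$ and $(\rho/Q)^d=R^{-b}$. Let $\nu=\nu_{R,b}$ have density
\begin{equation*}
\rho^d\psi(\rho x)\sum_{j\in\Z^d}\widehat\psi(Qj/R)\,e(Qj\cdot x),
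\end{equation*}
which is non-negative by Poisson summation. If $b\leq d$, then $\rho=1$ and $\supp\nu\subset\supp\psi$. We have
\begin{equation*}
\widehat\nu(\xi)=\sum_{j\in\Z^d}\widehat\psi(Qj/R)\,\widehat\psi\bigl((\xi-Qj)/\rho\bigr).
\end{equation*}
Since $Q/\rho\geq1$, it follows that $0\leq\widehat\nu\lesssim1$. In particular, the masses are uniformly bounded.

For the lower bound in \eqref{e:comb}, note that $\widehat\nu\geq1/4$ on the disjoint cubes $\{|\xi-Qj|<\rho/2\}$ with $R\leq|Qj|\leq2R$. On these cubes $\jp\xi$ is comparable to $R$, and their total volume is comparable to $(R\rho/Q)^d=R^{d-b}$. This gives the lower bound for every $\theta$.

For $\theta=0$, the upper bound follows from the inequality $\jp\xi\leq R\jp{Qj/R}\jp{(\xi-Qj)/\rho}$ and the rapid decay of $\widehat\psi$. For $\theta>0$, write $u=s/\theta$. Using $\widehat\nu^{2/\theta}\lesssim\widehat\nu$, then \eqref{e:peetre}, and then \eqref{e:shell},
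\begin{equation*}
N_{\theta,s}(\nu)^{2/\theta}\lesssim\rho^d\sum_{j\in\Z^d}\widehat\psi(Qj/R)\jp{Qj}^{u-d}\lesssim\rho^d(1+R^uQ^{-d})\leq1+R^{u-b}.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{it:meas}]
Necessity follows from \cite[Theorem~1.1]{Fra} and Lemma~\ref{l:nec}. For sufficiency, let $f$ be increasing and concave. We first choose $a_n,b_n\geq0$ such that
\begin{equation}\label{e:lines}
f(\theta)=\liminf_{n\to\infty}(a_n+b_n\theta)\qquad\text{for all }0\leq\theta\leq1.
\end{equation}
Take a supporting line of $f$ at each rational point of $(0,1)$, and list each of these lines infinitely often. Their infimum equals $f$ on $(0,1]$ and equals $f(0+)$ at $0$. If $f(0)<f(0+)$, interleave the list with the lines $f(0)+j\theta$ for $j\in\N$. This gives \eqref{e:lines}. When $f$ is $d$-Lipschitz, no interleaving takes place and $b_n\leq d$ for all $n$.

Now let $R_n=2^n$ and define
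\begin{equation*}
\mu=\sum_{n=1}^\infty n^{-2}R_n^{-a_n/2}\,\nu_{R_n,b_n}.
\end{equation*}
By Lemma~\ref{l:comb}, this measure is finite, and it has compact support if $f$ is $d$-Lipschitz.

If $0<s<f(\theta)$, then $s\leq a_n+b_n\theta$ for all large $n$, so \eqref{e:comb} gives
\begin{equation*}
N_{\theta,s}(\mu)\lesssim\sum_{n=1}^\infty n^{-2}\bigl(1+R_n^{(s-a_n-b_n\theta)/2}\bigr)<\infty.
\end{equation*}
If $s>f(\theta)$, then non-negativity of the Fourier transforms gives
\begin{equation*}
N_{\theta,s}(\mu)\gtrsim\sup_n\,n^{-2}R_n^{(s-a_n-b_n\theta)/2}=\infty.
\end{equation*}
Therefore $\fs\theta\mu=f(\theta)$ for all $0\leq\theta\leq1$.
\end{proof}

\end{document}
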